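\documentclass{siamltex}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\def\EE{\mathbb{E}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\one{{\bf 1}}
\def\tr{\mathop{\rm tr}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\sm{{\mathsf m}}
\def\sfp{{\mathsf p}}

\begin{document}

\title{Anomalous transport and localization in waveguides with random boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study transmission through a two dimensional waveguide with weakly rough Dirichlet walls, in the diffusion limit and with backscattering retained. We prove estimates, uniform in the number of modes, which show that there is no Ohmic regime. The conductance decays like $L^{-1/2}$ until the length $L$ reaches the mean free path $\ell_1$ of the first mode, and exponentially afterwards. The localization length is comparable to $\ell_1$, which grows like the cube of the width, and the $m$-th Lyapunov exponent is comparable to $m^2/\ell_1$. We also compute all the Lyapunov exponents in closed form for a family of couplings with arbitrary, unequal mean free paths. It follows that slightly above a cutoff the localization length of the rough waveguide is asymptotically the sum of the mean free paths, which approaches $\pi^2\ell_1/6$ when there are many modes.
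\end{abstract}

\section{Introduction}
\label{sect:intro}
Let $p(x,z)$ be a time harmonic pressure field in a two dimensional waveguide filled with a homogeneous fluid, where $z$ is the range and $x$ the cross-range. It solves
\begin{equation}
\label{eq:helm}
\left[\partial_z^2+\partial_x^2+k^2\right]p(x,z)=0,\qquad \eps\mu(z)<x<X+\eps\nu(z),
\end{equation}
and vanishes on both walls. The displacements $\mu$ and $\nu$ are stationary random processes, present over the section $0<z<L/\eps^2$, and $\eps$ is small. The number of propagating modes is $N=\lfloor kX/\pi\rfloor$.

Alonso, Borcea and Garnier \cite{ABG} reduced this problem to a diffusion process for the mode amplitudes as $\eps\to0$, and analyzed it in the forward scattering approximation. They found that rough walls act very unevenly on the modes, and that the mean free path of the first mode also sets the distance to equipartition. Their approximation excludes reflection. For a Gaussian covariance it needs a correlation length of at least order $\sqrt N$ wavelengths, so for given walls it fails once the waveguide is wide enough. Our goal is to keep the reflection and to determine how much energy crosses the random section, for any $N$ and $L$.

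When the modes are statistically equivalent, with mean free path $\ell$, the answer is given by the theory of Thouless \cite{thouless} and of Dorokhov, Mello, Pereyra and Kumar (DMPK), reviewed in \cite{beenakker}. The conductance obeys Ohm's law $g\sim N\ell/L$ up to the localization length $\xi\sim N\ell$, and the Lyapunov exponents are equally spaced. Mathematical work on this picture includes \cite{BBD,RSB}, and bounds for band matrices and related block models are in \cite{drogin1,drogin2}. Grabsch \cite{grabsch} has recently computed the Lyapunov spectrum of equivalent channels at any energy, in the unitary class. He notes that a full solution for anisotropic channels remains a challenge.

Rough walls fall outside this theory. It has long been understood that the grazing modes dominate the conductivity of rough films \cite{TJM}. The simulations in \cite{SFYM} show ballistic, diffusive and localized modes in the same sample, and an anomalous crossover of the conductance. The diffusion equation for unequal modes was derived in \cite{MT,FYMS}, and for rough walls it was studied numerically in \cite{FYMS}. Moment equations with backscattering are obtained in \cite{GS} for internal inhomogeneities. We know of no proof of how the conductance or the localization length of a rough waveguide depends on $N$.

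The paper is organized as follows. Sections \ref{sect:homog} and \ref{sect:rand} describe the modes and the limit process. In section \ref{sect:estim} we estimate the conductance and the Lyapunov exponents, and compare with internal inhomogeneities. Section \ref{sect:exact} contains the exact formulas, and section \ref{sect:summary} is a summary. The longer proofs are in the appendices. As in \cite{ABG}, the limit $\eps\to0$ is taken first, and all the theorems concern the limit process.

The main result, Theorem \ref{thm.main}, is that one length governs transmission: the mean free path $\ell_1$ of the first mode. Up to constants independent of $N$,
\[
g(L)\asymp \sqrt{\ell_1/L}\quad\mbox{for }~ \ell_1/N^2\le L\le \ell_1,
\qquad \xi\asymp\ell_1,\qquad \gamma_m\asymp m^2/\ell_1 ,
\]
where $\gamma_1\le\gamma_2\le\dots$ are the Lyapunov exponents. Thus Ohm's law and the equal spacing both fail. Moreover $\xi$ grows like $X^3$, whereas $N$ times the mean free path of a typical mode grows like $X^2$. The second result, Theorem \ref{thm.exact}, expresses the whole Lyapunov spectrum through Schur functions, for a family of couplings with unequal modes. It contains the exact identity $\xi=\ell_1+\dots+\ell_N$ for separable couplings. Its stability under perturbations gives sharp constants for rough walls just above a cutoff (Theorem \ref{thm.cutoff}).

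\section{Ideal waveguides}
\label{sect:homog}
For $\eps=0$ the transverse eigenfunctions are $\phi_j(x)=\sqrt{2/X}\sin(\pi jx/X)$. We write $kX/\pi=N+\alpha$ with $\alpha\in(0,1)$. The propagating part of the field is
\[
\sum_{j=1}^N\frac{\phi_j(x)}{\sqrt{\beta_j}}\left(a_je^{i\beta_jz}+b_je^{-i\beta_jz}\right),\qquad \beta_j=\sqrt{k^2-(\pi j/X)^2},
\]
and its energy flux is proportional to $|a|^2-|b|^2$. The strength with which mode $j$ feels a wall is
\begin{equation}
\label{eq:q}
q_j=\frac{\phi_j'(0)^2}{2\beta_j}=\frac{\pi^2j^2}{X^3\beta_j}.
\end{equation}
We assume throughout that the width is nonresonant, meaning that the numbers $\beta_j-\beta_l$ for $j<l$ and $\beta_j+\beta_l$ for $j\le l$ are all distinct. This excludes only countably many widths, because the $\beta_j$ are analytic functions of $X$ with distinct branch points, and so are linearly independent.

\section{Waveguides with randomly perturbed boundaries}
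\label{sect:rand}
The processes $\mu$ and $\nu$ satisfy the hypotheses of \cite[Section 3]{ABG}. They are independent, stationary, centered, bounded together with two derivatives, and $\varphi$-mixing with $\varphi\in L^{1/2}$. Unlike \cite{ABG} we do not scale them by $X$, so the walls stay the same when the width changes. We denote by $S$ the sum of their power spectral densities, assume that it is positive on $[0,2k]$, and let
\[
\chi=\max_{[0,2k]}S\Big/\min_{[0,2k]}S .
\]

\subsection{The long range limit}
It is shown in \cite[Sections 3.4 and 4.2]{ABG} that the amplitudes $(a,b)$ satisfy a closed linear system. By the theorem of \cite{PK}, its propagator over the range $z/\eps^2$ converges in distribution to a diffusion $P(z)$. We recall the form of this limit.

At order $\eps$, the top wall couples $a_j$ to $a_le^{i(\beta_l-\beta_j)z}$ through a coefficient $\nu c_{jl}+(\nu''+2i\beta_l\nu')d_{jl}$ given in \cite{ABG}, and to $b_le^{-i(\beta_l+\beta_j)z}$ through its conjugate. The noise in the limit comes from the Fourier component of $\nu$ that cancels the phase. On that component both coefficients equal $\nu$ times
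\[
c_{jl}+(\beta_l^2-\beta_j^2)d_{jl}=(-1)^{j+l}\sqrt{q_jq_l}.
\]
The bottom wall is similar. Distinct wavenumbers give independent Brownian motions. The drift is diagonal by nonresonance, and a pure phase by conservation of the flux. Thus, in Stratonovich form,
\begin{equation}
\label{eq:P}
dP=\begin{bmatrix}dA&dB\\ d\overline B&d\overline A\end{bmatrix}\circ P,\qquad P(0)=I,\qquad
P=\begin{bmatrix}P^a&P^b\\ \overline{P^b}&\overline{P^a}\end{bmatrix},
\end{equation}
where $A^\dagger=-A$ and $B^T=B$. The entries $A_{jl}$ for $j<l$ and $B_{jl}$ for $j\le l$ are independent, circular complex Brownian motions, with
\begin{equation}
\label{eq:cov}
\EE|A_{jl}(z)|^2=\Gamma^f_{jl}\,z,\qquad \EE|B_{jl}(z)|^2=\Gamma^b_{jl}\,z .
\end{equation}
The symmetric matrices of forward and backward scattering rates are
\begin{equation}
\label{eq:Gamma}
\Gamma^f_{jl}=(1-\delta_{jl})\,q_jq_l\,S(\beta_j-\beta_l),\qquad \Gamma^b_{jl}=q_jq_l\,S(\beta_j+\beta_l).
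\end{equation}
The diagonal of $A$ is an independent process of phases. Factoring it out of $P$ rotates the other increments without changing their law, and changes only the phases of the amplitudes at the right end. We therefore set $A_{jj}=0$.

From here on we use only \eqref{eq:P} and \eqref{eq:cov}, which make sense for any symmetric $\Gamma^f,\Gamma^b$ with nonnegative entries and $\Gamma^f_{jj}=0$. The scattering rate and the mean free path of mode $j$ are
\begin{equation}
\label{eq:mfp}
\lambda_j=\sum_{l=1}^N\big(\Gamma^f_{jl}+\Gamma^b_{jl}\big),\qquad \ell_j=1/\lambda_j .
\end{equation}
When $\Gamma^b=0$, $\ell_j$ is half the transport mean free path of \cite{ABG}. Physical lengths are obtained by dividing by $\eps^2$.

\subsection{Conductance and localization length}
The transmission matrix of the section $[0,L]$, and its reflection matrices at the right and left ends, are
\[
t=(P^{a\dagger})^{-1},\qquad R=P^b(\overline{P^a})^{-1},\qquad r=-(\overline{P^a})^{-1}\overline{P^b}.
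\]
Conservation of the flux gives $R^T=R$ and $tt^\dagger+RR^\dagger=t^\dagger t+r^\dagger r=I$. From \eqref{eq:P} we get, again in the Stratonovich sense,
\begin{equation}
\label{eq:ric}
dR=dB+dA\,R+R\,dA^T-R\,d\overline B\,R,\qquad dt=(dA-R\,d\overline B)\,t,
\end{equation}
with $R(0)=0$ and $t(0)=I$. Let $1\ge T_1\ge\dots\ge T_N>0$ be the eigenvalues of $t^\dagger t$. The conductance
\[
g(L)=\tr t^\dagger t=T_1+\dots+T_N
\]
is the transmitted power, summed over the incident modes. The singular values of $P$ are $e^{\pm\vartheta_m}$, where $T_m=\cosh^{-2}\vartheta_m$. By the Furstenberg--Kesten theorem applied to exterior powers, the limits
\[
\gamma_m=\lim_{L\to\infty}\frac{\vartheta_m(L)}{L}=-\lim_{L\to\infty}\frac{\log T_m(L)}{2L}
\]
exist almost surely and in mean, and are deterministic. These are the Lyapunov exponents. The localization length is $\xi=1/(2\gamma_1)$, so that $L^{-1}\log g(L)\to-1/\xi$.

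\section{Estimation of the conductance and of the localization length}
\label{sect:estim}
The main result of the paper is the following.

\begin{theorem}
\label{thm.main}
For the rates \eqref{eq:Gamma} there are positive constants $c$ and $C$, depending only on $\chi$, such that for all $N\ge1$ and $L\ge\ell_1/N^2$,
\begin{equation}
\label{eq:main1}
c\,\sqrt{\ell_1/L}\;e^{-L/\ell_1}\le \exp\EE[\log g(L)]\le\EE[g(L)]\le C\sqrt{\ell_1/L}\;e^{-cL/\ell_1}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:main2}
\ell_1\le\xi\le C\ell_1,\qquad \gamma_m\ge \frac{c\,m^2}{\ell_1}~\mbox{ for } m\le N,\qquad \gamma_m\le \frac{Cm^2}{\ell_1}~\mbox{ for } m\le N/4 .
\end{equation}
\end{theorem}

The quantity $\sqrt{\ell_1/L}$ is the order of the number of modes whose mean free path exceeds $L$. The theorem says that multiple scattering among all the other modes raises the conductance by at most a constant factor. It also says that the waveguide becomes an insulator as soon as the last ballistic mode is lost.

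The dependence on the width follows from \eqref{eq:q}, \eqref{eq:Gamma} and \eqref{eq:mfp}. With $\pi l/X=k\sin\theta$, the sum that defines $\lambda_1$ is a Riemann sum. Its last term is controlled by $q_N\le k^2/(\pi\sqrt{2N\alpha})$. Hence, as $X\to\infty$ with $N\alpha\to\infty$,
\begin{equation}
\label{eq:X3}
\frac{X^3}{\ell_1}\longrightarrow \pi k\int_0^\pi d\theta\,\sin^2\theta\;S(k-k\cos\theta).
\end{equation}

We deduce the theorem from three propositions about general rates.

\subsection{Coherent transmission}
The first proposition bounds the transmission from below.

\begin{proposition}
\label{prop.lower}
For any rates and any set $J$ of $m$ modes,
\[
\EE\Big[\sum_{i=1}^m\log T_i(L)\Big]\ge-L\sum_{j\in J}\lambda_j,\qquad\mbox{and so}\qquad 2\sum_{i=1}^m\gamma_i\le\sum_{j\in J}\lambda_j .
\]
\end{proposition}

\begin{proof}
Let $e_J$ be the basis vector of $\wedge^m\CC^N$ indexed by $J$, let $y=(\wedge^mt)e_J$, and let $D=\langle e_J,y\rangle$ be the corresponding principal minor of $t$. Denote by $H^\wedge$ the action of a matrix $H$ on $\wedge^m\CC^N$ as a derivation. By \eqref{eq:ric}, $dy=(dA-R\,d\overline B)^\wedge\circ y$. The entries of $\overline B$ have zero brackets with each other and with $A$, so the It\^o correction is
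\[
\tfrac12\left[dA^\wedge dA^\wedge-(dB\,d\overline B)^\wedge\right]y
=-\tfrac12\sum_{j,l}\left[\Gamma^f_{jl}E_{jl}^\wedge E_{lj}^\wedge+\Gamma^b_{jl}E_{jj}^\wedge\right]y\,dz,
\]
where $E_{jl}$ are the matrix units. This operator is diagonal. The drift of $D$ is therefore $-\lambda_JD/2$, with
\[
\lambda_J=\sum_{j\in J}\Big(\sum_{l\notin J}\Gamma^f_{jl}+\sum_{l}\Gamma^b_{jl}\Big)\le\sum_{j\in J}\lambda_j .
\]
The martingale part of $D$ involves only $d\overline B$ and the $dA_{jl}$ with $j\in J$, $l\notin J$. None of their conjugates occurs. Thus $Z=e^{\lambda_Jz/2}D$ is a martingale, bounded on finite intervals, with $\langle Z,Z\rangle=0$. Since $\log(|Z|^2+\eta)$ is subharmonic in $Z$, its mean increases with $z$. Letting $\eta\downarrow0$ gives $\EE\log|D(L)|^2\ge-\lambda_JL$. Finally, $|D|^2\le T_1\cdots T_m$.
\end{proof}

\subsection{The mean conductance}
For the upper bound we assume that there are positive weights $\varrho_j$ with
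\begin{equation}
\label{eq:H}
\varrho_j\varrho_l\le\Gamma^b_{jl}\le\chi\varrho_j\varrho_l,\qquad \Gamma^f_{jl}\le\chi\varrho_j\varrho_l .
\end{equation}
The rates \eqref{eq:Gamma} satisfy this with $\varrho_j=q_j\sqrt{\min_{[0,2k]} S}$.

\begin{proposition}
\label{prop.drude}
Under \eqref{eq:H} we have $\EE[g(L)]\le30\chi^2\cN(L)$ for all $L>0$, where
\[
\cN(L)=\sum_{j=1}^N\min\{1,\ell_j/L\}.
\]
\end{proposition}

The moment equations for $R$ do not close, but the terms that describe interference have a sign. Let $Q_{jl}=|R_{jl}|^2$ and $M={\rm diag}(\lambda_j)-\Gamma^f$. The next lemma is proved in appendix \ref{ap:moments}.

\begin{lemma}
\label{lem.moments}
There is a random symmetric bilinear form $\cC$ on $\RR^N$, depending on $R(z)$ and positive semidefinite, such that for all $v,w\in\RR^N$
\begin{equation}
\label{eq:mom}
\frac{d}{dz}\EE[v\cdot Qw]=\EE\left[v\cdot\Gamma^bw+Qv\cdot\Gamma^bQw-Mv\cdot Qw-Qv\cdot Mw+\cC(v,w)\right].
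\end{equation}
\end{lemma}

Without $\cC$ and the expectations, \eqref{eq:mom} is the Riccati equation of radiative transfer. The choice of test vectors below is suggested by the flux and $K$ integrals of that theory \cite{chandra}.

{\em Proof of Proposition \ref{prop.drude}}.
Fix $L$, write $\cN=\cN(L)$ and let $w_j=\min\{\ell_j,L\}$. Then $\sum_jw_j=L\cN$ and $\lambda_jw_j\le1$. Let $\one=(1,\dots,1)^T$ and $\tau=\one-Q\one$. We have $\tau_j=(tt^\dagger)_{jj}\in[0,1]$, $g=\sum_j\tau_j$ and $M\one=\Gamma^b\one$. Set $\bar g(z)=\EE[g(z)]$ and
\[
{\mathcal A}(z)=\EE\left[(\varrho\cdot\tau)^2+\cC(\one,\one)\right],\qquad
{\mathcal B}(z)=\EE\left[(\varrho\cdot w+\varrho\cdot Qw)^2+\cC(w,w)\right].
\]

We apply \eqref{eq:mom} to three pairs of vectors. The pair $(\one,\one)$ gives
\begin{equation}
\label{eq:A}
-\bar g'=\EE\left[\tau\cdot\Gamma^b\tau+\cC(\one,\one)\right]\ge{\mathcal A}\ge 0.
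\end{equation}
For the pair $(w,w)$ we note that $Mw\cdot Qw\le\one\cdot Qw\le L\cN$, so the derivative of $\EE[w\cdot Qw]$ is at least ${\mathcal B}/2-2L\cN$. Since $0\le w\cdot Qw\le L^2\cN$, we get
\begin{equation}
\label{eq:B}
\int_0^Ldz\,{\mathcal B}(z)\le6L^2\cN .
\end{equation}
The pair $(\one,w)$ gives
\[
\EE\Big[\sum_j\lambda_jw_j\tau_j\Big]=-\frac{d}{dz}\EE[w\cdot\tau]+\EE\left[\tau\cdot(\Gamma^fw+\Gamma^bQw)-\cC(\one,w)\right].
\]
We have $\lambda_jw_j=1$ except for at most $\cN$ indices, so the left side is at least $\bar g-\cN$. By \eqref{eq:H} and the Cauchy--Schwarz inequality, the last expectation is at most $\chi\sqrt{{\mathcal A}{\mathcal B}}$. Hence
\begin{equation}
\label{eq:C}
\bar g-\cN\le-\frac{d}{dz}\EE[w\cdot\tau]+\chi\sqrt{{\mathcal A}{\mathcal B}} .
\end{equation}

Let $y=L^{-2}\int_0^Ldz\,z\bar g(z)$. Integration by parts in \eqref{eq:A} shows that $\int_0^Ldz\,(z/L)^2{\mathcal A}\le2y$. Multiply \eqref{eq:C} by $z/L^2$ and integrate, using \eqref{eq:B} and $0\le w\cdot\tau\le L\cN$. This gives
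\[
y\le\tfrac32\cN+\chi\sqrt{12\,\cN y}\le\tfrac32\cN+\tfrac12y+6\chi^2\cN,
\]
so $y\le15\chi^2\cN$. Since $\bar g$ decreases, $\bar g(L)\le2y$. \qquad\endproof

\subsection{The onset of localization}
Thouless \cite{thouless} argued that a wire localizes at the length where its conductance becomes small. The next proposition, proved in appendix \ref{ap:thouless}, makes this precise. It applies to every Lyapunov exponent, and its constants depend neither on $N$ nor on the rates.

\begin{proposition}
\label{prop.thouless}
For any rates, any $1\le m\le N$ and any $L,L_1,L_2>0$,
\begin{align}
\gamma_1+\dots+\gamma_m&\ge\frac{m}{2L}\log\frac{m}{4e\,\EE[g(L)]},\label{eq:th1}\\
\EE\big[g(L_1+L_2)^{1/4}\big]&\le7\,\EE\big[g(L_1)^{1/4}\big]\,\EE\big[g(L_2)^{1/4}\big],\label{eq:th2}\\
\EE\big[g(L_1+L_2)\big]&\le\EE\big[g(L_1)^{1/4}\big]\,\EE\big[g(L_2)^{3/4}\big].\label{eq:th3}
\end{align}
\end{proposition}

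\subsection{Proof of Theorem \ref{thm.main}}
By \eqref{eq:H}, the ratio $\lambda_j/(\varrho_j\sum_l\varrho_l)$ lies in $[1,2\chi]$. Also $\varrho_j/\varrho_1=j^2\beta_1/\beta_j$, and $\beta_j\ge\sqrt3k/2$ when $j\le N/2$. Therefore
\begin{equation}
\label{eq:lam}
\lambda_j\ge\frac{j^2}{2\chi\ell_1}\quad\mbox{for } j\le N,\qquad \lambda_j\le\frac{3\chi j^2}{\ell_1}\quad\mbox{for } j\le\max\{1,N/2\}.
\end{equation}
The first inequality and a comparison with an integral give $\cN(L)\le2\sqrt{2\chi\ell_1/L}$. By Proposition \ref{prop.drude},
\begin{equation}
\label{eq:gup}
\EE[g(L)]\le C_0\sqrt{\ell_1/L},\qquad C_0=60\chi^2\sqrt{2\chi}.
\end{equation}

Let $L_0=(7e)^8C_0^2\ell_1$, so that $7\,(\EE[g(L')])^{1/4}\le e^{-1}$ for $L'\ge L_0$. If $L\ge2L_0$, divide the section into $n=\lfloor L/L_0\rfloor$ equal parts. Apply \eqref{eq:th2} to the first $n-1$ parts and \eqref{eq:th3} to add the last. With Jensen's inequality this gives $\EE[g(L)]\le e^{-(n-1)}$. Together with \eqref{eq:gup}, it proves the upper bound in \eqref{eq:main1}. The middle inequality is Jensen's.

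For the lower bound we use $g\ge m(T_1\cdots T_m)^{1/m}$ and Proposition \ref{prop.lower}, which give
\[
\EE[\log g(L)]\ge\log m-\frac Lm\sum_{j=1}^m\lambda_j .
\]
If $L\ge\ell_1$ we take $m=1$. If $\ell_1/N^2\le L\le\ell_1$ we take $m=\max\{1,\lfloor\frac12\sqrt{\ell_1/L}\rfloor\}$. By \eqref{eq:lam} the right side is then at least $\log(\frac14\sqrt{\ell_1/L})-3\chi$. This proves \eqref{eq:main1}.

Next, choose $L=(4e^2C_0)^2\ell_1/m^2$ in \eqref{eq:th1}. By \eqref{eq:gup} the logarithm is at least one, so $\gamma_m\ge1/(2L)$. This is the lower bound on $\gamma_m$, and for $m=1$ it is the upper bound on $\xi$. Proposition \ref{prop.lower} with $J=\{1\}$ gives $\xi\ge\ell_1$. For $m\le N/4$ it gives
\[
m\gamma_m\le\sum_{i=1}^{2m}\gamma_i\le\frac12\sum_{j=1}^{2m}\lambda_j\le\frac{12\chi m^3}{\ell_1},
\]
which completes the proof. \qquad\endproof

\subsection{Comparison with waveguides with internal inhomogeneities}
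Since $\cN(L)\le\sum_j\ell_j/L$, we may take $m=1$ and $L=120e^2\chi^2\sum_j\ell_j$ in \eqref{eq:th1}. For all rates that satisfy \eqref{eq:H}, we obtain
\begin{equation}
\label{eq:general}
\max_j\ell_j\le\xi\le900\,\chi^2\sum_{j=1}^N\ell_j .
\end{equation}
Consider straight walls and a wave speed with white noise fluctuations. The rates are then proportional to $(1+\delta_{jl}/2)/(X\beta_j\beta_l)$, so \eqref{eq:H} holds with $\chi=3/2$. The mean free paths stay bounded as $X\to\infty$, and \eqref{eq:general} gives $\xi=O(X)$. For rough walls the sum in \eqref{eq:general} is dominated by its first few terms. This is why the two sides are comparable, and why $\xi$ has the much larger order $X^3$.

\section{The Lyapunov spectrum}
\label{sect:exact}
We now turn from estimates to exact values. Let $s_m$ be the Schur function of the staircase partition $(m,m-1,\dots,1)$, see \cite{macdonald}. It is homogeneous of degree $m(m+1)/2$, has nonnegative coefficients, and is positive when at least $m$ of its variables are positive and the rest vanish. It is also a polynomial in the power sums $p_n=\sum_jx_j^n$. For example,
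\[
s_0=1,\qquad s_1=p_1,\qquad s_2=(p_1^3-p_3)/3 .
\]

\subsection{An exact formula for unequal modes}
Given the rates, and vectors $x\in(0,\infty)^N$ and $h\in\RR^N$, define the defects
\begin{equation}
\label{eq:defect}
\cD^f_{jl}=\Gamma^f_{jl}(x_j-x_l)-(h_l-h_j),\qquad
\cD^b_{jl}=\Gamma^b_{jl}\,\frac{x_j+x_l}{1+\delta_{jl}}-(h_j+h_l).
\end{equation}
The following theorem is proved in appendix \ref{ap:exact}.

\begin{theorem}
\label{thm.exact}
If the defects \eqref{eq:defect} vanish, then
\begin{equation}
\label{eq:exact}
\gamma_1+\dots+\gamma_m=\sum_{j=1}^Nh_j\frac{\partial}{\partial x_j}\log s_m(x),\qquad m=1,\dots,N .
\end{equation}
In general, the two sides of \eqref{eq:exact} differ by at most
\begin{equation}
\label{eq:error}
C_N\Big(1+\log\frac{\max_jx_j}{\min_jx_j}\Big)\sum_{j,l=1}^N\frac{|\cD^f_{jl}|+|\cD^b_{jl}|}{x_j},
\end{equation}
where $C_N$ depends only on $N$.
\end{theorem}

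\subsubsection{Discussion}
\begin{enumerate}
\item The defects vanish for the separable rates
\begin{equation}
\label{eq:sep}
\Gamma^f_{jl}=(1-\delta_{jl})\varrho_j\varrho_l,\qquad\Gamma^b_{jl}=(1+\delta_{jl})\varrho_j\varrho_l,
\end{equation}
with $x_j=1/\varrho_j$ and $h_j=\varrho_j$. These rates describe channels of different velocities, coupled by a weak potential from the Gaussian orthogonal ensemble. Here $\lambda_j=2\varrho_j\sum_l\varrho_l$, so the mean free paths can be prescribed at will. The case $m=1$ of \eqref{eq:exact} reads
\[
\xi=\ell_1+\ell_2+\dots+\ell_N .
\]
An additivity rule of this kind was argued on physical grounds in \cite{heinrichs}. When all the $\varrho_j$ equal $\varrho$, homogeneity gives the DMPK spectrum $\gamma_m=m\varrho^2$.
\item If $S$ is constant on $[0,2k]$, the rates \eqref{eq:Gamma} differ from \eqref{eq:sep} only by the factor two in $\Gamma^b_{jj}$.
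\item The rates with zero defect have the form of the coefficients of Manakov's integrable top \cite{manakov}. Sums of Lyapunov exponents also appear as logarithmic derivatives of matrix integrals in \cite{grabsch}, for equivalent channels.
\end{enumerate}

\subsection{Waveguides near a cutoff}
Slightly above a cutoff the last mode is slow and scatters strongly, and simulations show a dip of the mean free path there \cite{GTSN}. In this regime Theorem \ref{thm.exact} applies to rough walls with a general spectral density. Regard $s_m$ as a polynomial in the power sums and let
\[
D_m=\frac{\partial}{\partial p_1}\log s_m,\qquad\mbox{so that}\quad D_1=\frac1{p_1},\quad D_2=\frac{3p_1^2}{p_1^3-p_3}.
\]

\begin{theorem}
\label{thm.cutoff}
Consider the rates \eqref{eq:Gamma}, with $S$ positive and Lipschitz on $[0,2k]$. Fix $N\ge2$ and let $X\downarrow N\pi/k$, so that $\delta=\beta_N/k\to0$. For $1\le m<N$,
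\begin{equation}
\label{eq:cut1}
2(\gamma_1+\dots+\gamma_m)=D_m(\ell_1,\dots,\ell_{N-1})\left[1+O(\delta|\log\delta|)\right].
\end{equation}
In particular, $\xi/(\ell_1+\dots+\ell_{N-1})\to1$. Moreover, for every $m\ge1$,
\begin{equation}
\label{eq:cut2}
\lim_{N\to\infty}\ \lim_{X\downarrow N\pi/k}2\ell_1(\gamma_1+\dots+\gamma_m)=D_m\big|_{p_n=\zeta(2n),\ n\ge1},
\end{equation}
where $\zeta$ is the Riemann zeta function.
\end{theorem}

The limits \eqref{eq:cut2} do not depend on the statistics of the walls. Since $\zeta(2)=\pi^2/6$ and $\zeta(6)=\pi^6/945$, the first two are $6/\pi^2$ and $70/(3\pi^2)$. Thus
\[
\frac{\xi}{\ell_1}\to\frac{\pi^2}{6},\qquad\frac{\gamma_2}{\gamma_1}\to\frac{26}{9},
\]
while the DMPK value of the second ratio is $2$.

\begin{proof}
As $\delta\to0$ we have $q_N\asymp\delta^{-1}$, and the other $q_j$ have positive limits. Hence $\Gamma^b_{NN}\asymp\delta^{-2}$. For $j<N$ both $\Gamma^f_{jN}$ and $\Gamma^b_{jN}$ are of order $\delta^{-1}$, and they differ by $O(1)$ because $S$ is Lipschitz. The remaining rates are $O(1)$. Choose $h_N=1$, $x_N=2/\Gamma^b_{NN}\asymp\delta^2$ and, for $j<N$,
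\[
x_j=\frac{2+(\Gamma^f_{jN}-\Gamma^b_{jN})x_N}{\Gamma^f_{jN}+\Gamma^b_{jN}},\qquad
h_j=\frac{(\Gamma^b_{jN}-\Gamma^f_{jN})x_j+(\Gamma^b_{jN}+\Gamma^f_{jN})x_N}{2}.
\]
All the defects with an index equal to $N$ then vanish. For $j<N$ we have $x_j=2\ell_j[1+O(\delta)]\asymp\delta$ and $h_j=O(\delta)$. The other defects are therefore $O(\delta)$, and the error \eqref{eq:error} is $O(|\log\delta|)$.

The vector $x/\delta$ converges to a point with $N-1$ positive coordinates and last coordinate zero. Near that point $\log s_m$ is smooth. By homogeneity, the terms with $j<N$ in \eqref{eq:exact} are $O(1)$. The term with $j=N$ differs by $O(1)$ from its value at $(2\ell_1,\dots,2\ell_{N-1},0)$. At $x_N=0$ we have $\partial p_n/\partial x_N=\delta_{n1}$, so this value is $D_m(\ell_1,\dots,\ell_{N-1})/2$. It is of order $\delta^{-1}$, because $\partial s_m/\partial p_1$ is the sum of the Schur functions of the partitions obtained by removing one box from the staircase. This proves \eqref{eq:cut1}.

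Finally, for $j<N$,
\[
\lim_{X\downarrow N\pi/k}\frac{\ell_j}{\ell_1}=\frac{\beta_jS(\beta_1)}{j^2\beta_1S(\beta_j)},\qquad\mbox{where }~\beta_j=k\sqrt{1-j^2/N^2}.
\]
This is at most $\chi/j^2$ and tends to $1/j^2$ as $N\to\infty$. The power sums of these numbers converge to $\zeta(2n)$, and \eqref{eq:cut2} follows.
\end{proof}

\section{Summary}
\label{sect:summary}
We have determined, up to constants independent of the number of modes, how a waveguide with weakly rough Dirichlet walls transmits energy when backscattering is kept. The mean free path of the first mode, which sets the equipartition distance in \cite{ABG}, also sets the localization length. At shorter lengths the conductance follows an inverse square root law in place of Ohm's law, and the Lyapunov exponents grow quadratically with their index. We have also computed the Lyapunov spectrum for a family of couplings with unequal modes, and deduced sharp constants for rough walls near a cutoff.

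Two questions remain open. We expect the constants \eqref{eq:cut2} to hold as $X\to\infty$ away from the cutoffs as well, but there we have proved only the bounds \eqref{eq:main2}. We also have not exchanged the limit $\eps\to0$ with the limits of large $L$ or $X$.

\appendix
\section{Proof of Lemma \ref{lem.moments}}
\label{ap:moments}
The covariances \eqref{eq:cov} give
\[
dA\,dA=-{\rm diag}(\Gamma^f\one)\,dz,\qquad dB\,d\overline B={\rm diag}(\Gamma^b\one)\,dz,\qquad (dA\,R\,dA^T)_{jl}=-\Gamma^f_{jl}R_{jl}\,dz .
\]
The It\^o form of \eqref{eq:ric} is therefore
\[
dR_{jl}=dB_{jl}-(R\,d\overline B\,R)_{jl}+(dA\,R+R\,dA^T)_{jl}-\Big(\frac{\lambda_j+\lambda_l}{2}+\Gamma^f_{jl}\Big)R_{jl}\,dz .
\]
The three martingale terms are orthogonal, because $B$ is circular and independent of $A$. Their contributions to the drift of $|R_{jl}|^2$ are, in order,
\begin{gather*}
\Gamma^b_{jl},\qquad
(Q\Gamma^bQ)_{jl}+\sum_{n\ne n'}\Gamma^b_{nn'}R_{jn}\overline{R_{jn'}}\,R_{ln'}\overline{R_{ln}},\\
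(\Gamma^fQ+Q\Gamma^f)_{jl}+2\delta_{jl}\sum_n\Gamma^f_{jn}Q_{jn}.
\end{gather*}
The drift of $R_{jl}$ contributes $-(\lambda_j+\lambda_l+2\Gamma^f_{jl})Q_{jl}$. We multiply by $v_jw_l$, sum, and take expectations, recalling that $R$ is bounded. This gives \eqref{eq:mom} with
\[
\cC(v,w)=\sum_{n\ne n'}\Gamma^b_{nn'}\,\overline{(R^\dagger{\rm diag}(v)R)_{nn'}}\,(R^\dagger{\rm diag}(w)R)_{nn'}
+\sum_{j,l}\Gamma^f_{jl}Q_{jl}(v_j-v_l)(w_j-w_l).
\]
The first sum is real, since exchanging $n$ and $n'$ conjugates its terms. Both sums are symmetric in $(v,w)$ and nonnegative for $v=w$. \qquad\endproof

\section{Proof of Proposition \ref{prop.thouless}}
\label{ap:thouless}
We average over one phase, in the spirit of Herman's subharmonicity argument \cite{herman} and of the fractional moment method \cite{AM}.

Join two independent sections of lengths $L_1$ and $L_2$. The transmission matrix of the whole is $t_2(I-C)^{-1}t_1$, where $C=R_1r_2$ and $\|C\|<1$. The law of the second section does not change if its noise $B$ is multiplied by a constant phase. This leaves $t_2$ fixed and rotates $r_2$. Hence $t(L_1+L_2)$ has the law of
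\[
t(\eta)=t_2Y(\eta)t_1,\qquad Y(\eta)=(I-\eta C)^{-1},
\]
with $\eta$ independent and uniform on the unit circle. We write $\EE_\eta$ for the average over $\eta$. For $|\eta|\le1$,
\begin{equation}
\label{eq:ReY}
Y+Y^\dagger-I=Y(I-|\eta|^2CC^\dagger)Y^\dagger\ge0 .
\end{equation}

\textbf{Step 1}: Let $U$ and $V$ be $N\times m$ matrices with orthonormal columns. We claim that
\begin{equation}
\label{eq:UV}
\EE_\eta\log|\det U^\dagger YV|\le m\log2,\qquad\mbox{and for $m=1$,}\quad\EE_\eta|U^\dagger YV|^{1/2}\le4 .
\end{equation}
Let $F(\eta)$ be the compression of $Y(\eta)$ to the span of the columns of $U$ and $V$, which has dimension at most $2m$. By \eqref{eq:ReY} its singular values are at least $1/2$. Now $|\det U^\dagger YV|$ is at most the product of the $m$ largest of them, and so at most $2^m|\det F|$. The function $\det F$ is analytic and has no zeros in the closed disk, and $F(0)=I$. Thus $\EE_\eta\log|\det F|=0$, which proves the first bound.

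For a nonzero vector $W$, the function $f=W^\dagger YW$ has positive real part. Hence $|f|^{1/2}\le\sqrt2\re f^{1/2}$ and $\EE_\eta|f|^{1/2}\le\sqrt2|W|$. We polarize with the four vectors $W_n=V+i^nU$, which satisfy $\sum_n|W_n|^2=8$. This gives $\EE_\eta|U^\dagger YV|^{1/2}\le2^{-1/2}\sum_n|W_n|\le4$.

\textbf{Step 2}: Let $G_1$ and $G_2$ be independent $N\times m$ matrices of standard complex Gaussian variables, with expectation $\EE_G$. The quantity
\[
\Theta(t)=\EE_G\log\det(G_1^\dagger t^\dagger tG_1)
\]
depends only on the singular values of $t$. Let $c_m$ be the mean of $\log|\det|^2$ for an $m\times m$ matrix of the same kind. In terms of the digamma function $\psi$,
\[
c_m=\sum_{i=1}^m\psi(i)=m[\psi(m+1)-1]\ge m(\log m-1).
\]
By unitary invariance, $\EE_G\log|\det G_2^\dagger tG_1|^2=\Theta(t)+c_m$. Moreover,
\begin{equation}
\label{eq:Theta}
\sum_{i=1}^m\log T_i+c_m\le\Theta(t)\le m\log g .
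\end{equation}
The lower bound comes from keeping only the $m$ largest singular values, and the upper bound from the inequalities of Hadamard and Jensen. The polar decompositions of $t_2^\dagger G_2$ and $t_1G_1$ give
\begin{equation}
\label{eq:polar}
|\det G_2^\dagger t(\eta)G_1|^2=\det(G_2^\dagger t_2t_2^\dagger G_2)\,\det(G_1^\dagger t_1^\dagger t_1G_1)\,|\det U^\dagger YV|^2,
\end{equation}
with $U$ and $V$ as in Step 1 and independent of $\eta$. Taking logarithms and using \eqref{eq:UV}, we find that
\[
\Phi(L)=\EE[\Theta(t(L))]-c_m+m\log4
\]
is subadditive. By \eqref{eq:Theta},
\[
\EE\Big[\sum_{i=1}^m\log T_i(nL)\Big]\le\Phi(nL)\le n\Phi(L)\le nm\log\frac{4e\,\EE[g(L)]}{m}.
\]
Dividing by $2nL$ and letting $n\to\infty$ proves \eqref{eq:th1}.

\textbf{Step 3}: Let $m=1$. Concavity of the logarithm gives $\Theta(t)\ge\log g+c_1$. Since $c_1\ge-1$, Jensen's inequality yields $\EE_G|G_2^\dagger tG_1|^{1/2}\ge e^{-1/2}g^{1/4}$. On the other hand, \eqref{eq:polar} and \eqref{eq:UV} give
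\[
\EE_\eta\EE_G|G_2^\dagger t(\eta)G_1|^{1/2}\le4(g_1g_2)^{1/4},
\]
where $g_1$ and $g_2$ are the conductances of the two sections. As $4e^{1/2}<7$, we obtain \eqref{eq:th2}.

Finally, Parseval's identity gives $\EE_\eta\tr t^\dagger t=\sum_{n\ge0}\|t_2C^nt_1\|^2_{HS}$. Since $t_2^\dagger t_2\le I-C^\dagger C$, this sum telescopes to at most $g_1$. Since $t_1t_1^\dagger\le I-CC^\dagger$, it is also at most $g_2$. It is therefore at most $g_1^{1/4}g_2^{3/4}$, and \eqref{eq:th3} follows by independence. \qquad\endproof

\section{Proof of Theorem \ref{thm.exact}}
\label{ap:exact}
We identify $x$ and $h$ with diagonal matrices. Scaling both by the same positive factor changes neither \eqref{eq:exact} nor \eqref{eq:error}, so we assume $\min_jx_j=1$ and let $\kappa=\max_jx_j$. The constants $C$ below depend only on $N$.

The subspace $b=\overline a$ is invariant under \eqref{eq:P}. On it $P$ acts as the real linear map $a\mapsto P^aa+P^b\overline a$ of $\CC^N\simeq\RR^{2N}$, with the same singular values. This map preserves the symplectic form $\im(a^\dagger a')$ and the Lebesgue measure. Fix $1\le n\le N$, and let $P$ act on the columns of the isotropic frames
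\[
\cF=\{a\in\CC^{N\times n}:\ a^\dagger a\mbox{ is real and positive definite}\}.
\]
The logarithm of the volume spanned by a frame is $f(a)=\frac12\log\det a^\dagger a$. The process $da=dA\circ a+dB\circ\overline a$ has generator $\frac12\sum_\alpha V_\alpha^2$, where the $V_\alpha$ are linear symplectic vector fields. We compute
\[
\Lambda_n=\gamma_N+\dots+\gamma_{N-n+1}=\lim_{L\to\infty}\frac1L\,\EE\log\|\wedge^nP(L)\|
\]
in four steps.

\textbf{Step 1}: {\em A Gaussian measure on frames.} Write a matrix of rank $n$ as $a=UH^{1/2}$, with $U^\dagger U=I$ and $H=a^\dagger a$. The Lebesgue measure is a multiple of $(\det H)^{N-n}dH\,dU$, where $dU$ is unitarily invariant. Let $\sm$ be the measure on $\cF$ given by the same formula, with $H$ real symmetric. It is the limit as $\eta\downarrow0$ of the Lebesgue measure restricted to $\{|\im a^\dagger a|<\eta\}$, suitably normalized. Hence it is invariant under symplectic maps. In particular $\int V\psi\,d\sm=0$ for a linear symplectic vector field $V$, whenever $\psi$ is smooth and $\psi$ and $V\psi$ are integrable. Define
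\[
K(a)=\tr a^\dagger xa,\qquad Z_n(x)=\int_\cF e^{-K}d\sm,\qquad d\sfp_x=Z_n(x)^{-1}e^{-K}d\sm .
\]
By scaling, $Z_n$ is homogeneous of degree $-d$, where $d=Nn-n(n-1)/2$, and under $\sfp_x$ the variable $K$ has the Gamma law with parameter $d$. Also $\sfp_x\le\kappa^d\,\sfp_\one$.

Let $u_L(a)=\EE[f(P(L)a)]$ and $v_L=u_L-\EE\log\|\wedge^nP(L)\|$. We claim that, uniformly in $L$,
\begin{equation}
\label{eq:vL}
\|v_L\|_{L^2(\sfp_x)}\le C(1+\log\kappa).
\end{equation}
The $n$ leading right singular vectors of a symplectic map can be chosen as the columns of a matrix $E$ with $E^\dagger E=I$. Then
\[
\log|\det\re(E^\dagger a)|\le f(Pa)-\log\|\wedge^nP\|\le f(a).
\]
Let $w$ be the sum of the absolute values of the two outer terms. Its law under $\sfp_\one$ does not depend on $E$. It has a finite exponential moment, for two reasons. First, $H$ is a real Wishart matrix. Second, $\det\re(E^\dagger U)$ is a nonzero real analytic function on a compact connected manifold, so it has a finite negative moment. Thus $\sfp_x(w>s)\le\min\{1,C\kappa^de^{-s/C}\}$, and \eqref{eq:vL} follows from Minkowski's inequality. In particular,
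\begin{equation}
\label{eq:Lam}
\Lambda_n=\lim_{L\to\infty}\frac1L\int u_L\,d\sfp_x .
\end{equation}

\textbf{Step 2}: {\em Integration by parts.} Since $P(L)$ has all moments, $u_L$ is smooth and $\partial_Lu_L=\frac12\sum_\alpha V_\alpha^2u_L$. Moreover,
\begin{equation}
\label{eq:equiv}
u_L(aG)=u_L(a)+\log|\det G|\qquad\mbox{for } G\in GL_n(\RR).
\end{equation}
Hence $V_\alpha u_L$ and $V_\alpha^2u_L$ are functions on the compact manifold of isotropic planes, and they are bounded. We may integrate by parts, and obtain
\begin{equation}
\label{eq:ibp}
\frac{d}{dL}\int u_L\,d\sfp_x=\frac12\int Yu_L\,d\sfp_x,\qquad Y=\sum_\alpha(V_\alpha K)V_\alpha .
\end{equation}
The value of the vector field $Y$ at $a$ is the bracket $d\langle a,K\rangle/dz$. From $dK=2\re\tr(a^\dagger x\,da)$ and \eqref{eq:cov} we get
\[
\frac{d\langle A_{jl},K\rangle}{dz}=\Gamma^f_{jl}(x_j-x_l)(aa^\dagger)_{jl},\qquad
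\frac{d\langle B_{jl},K\rangle}{dz}=\Gamma^b_{jl}\,\frac{x_j+x_l}{1+\delta_{jl}}\,(aa^T)_{jl}.
\]
By \eqref{eq:defect}, $Y=Y_0+Y_1$, where
\[
Y_0(a)=(aa^\dagger h-haa^\dagger)a+(haa^T+aa^Th)\overline a,\qquad
Y_1(a)=(\cD^f\odot aa^\dagger)a+(\cD^b\odot aa^T)\overline a,
\]
and $\odot$ is the entrywise product. On $\cF$ we have $a^T\overline a=a^\dagger a$, so two terms cancel and
\[
Y_0(a)=2a\re(a^\dagger ha).
\]
This is the key point: $Y_0$ changes the frame but not the plane that it spans. By \eqref{eq:equiv}, $Y_0u_L=2\tr a^\dagger ha$ for every $L$. Therefore
\begin{equation}
\label{eq:Y0}
\frac12\int Y_0u_L\,d\sfp_x=-\sum_{j=1}^Nh_j\frac{\partial}{\partial x_j}\log Z_n(x).
\end{equation}

\textbf{Step 3}: {\em The defects.} We can write $Y_1=\sum_Wc_WW$. Here $W$ runs over the linear symplectic fields associated with the real and imaginary parts of the independent entries $A_{jl}$ and $B_{jl}$. The coefficient $c_W$ is the real or imaginary part of $\cD^f_{jl}(aa^\dagger)_{jl}$ or of $\cD^b_{jl}(aa^T)_{jl}$. A second integration by parts gives
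\[
\int Y_1u_L\,d\sfp_x=\int Y_1v_L\,d\sfp_x=\int v_L\sum_W\big(c_W\,WK-Wc_W\big)\,d\sfp_x .
\]
The field $W$ involves only the rows $a_j$ and $a_l$, and $|a_j|^2\le K/x_j$. If $\cD$ is the defect attached to $W$, then
\begin{align*}
|c_W\,WK|+|Wc_W|&\le C|\cD|\left[(x_j+x_l)|a_j|^2|a_l|^2+|a_j|^2+|a_l|^2\right]\\
&\le C|\cD|\,(x_j^{-1}+x_l^{-1})\,(K^2+K).
\end{align*}
The moments of $K$ do not depend on $x$, and the moduli of the defects are symmetric in $(j,l)$. By \eqref{eq:vL} and the Cauchy--Schwarz inequality, $|\int Y_1u_L\,d\sfp_x|$ is bounded by \eqref{eq:error}, uniformly in $L$. Equations \eqref{eq:Lam}, \eqref{eq:ibp} and \eqref{eq:Y0} now show that, up to an error \eqref{eq:error},
\begin{equation}
\label{eq:LamZ}
\Lambda_n=-\sum_{j=1}^Nh_j\frac{\partial}{\partial x_j}\log Z_n(x).
\end{equation}

\textbf{Step 4}: {\em Evaluation of $Z_n$.} We show that
\begin{equation}
\label{eq:Z}
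Z_n(x)\propto s_{N-n}(x)/s_N(x),
\end{equation}
where $\propto$ means equality up to a nonzero factor independent of $x$. This completes the proof, because $\gamma_1+\dots+\gamma_m=\Lambda_N-\Lambda_{N-m}$, with $\Lambda_0=0$. By continuity we may take the $x_j$ distinct.

Consider the image of $e^{-K}da$ under the map $a\mapsto\im a^\dagger a$. By the polar formula of Step 1 and dominated convergence, it has a continuous density, whose value at zero is a constant multiple of $Z_n$. Its Fourier transform at a real antisymmetric $n\times n$ matrix $\Omega$ is the Gaussian integral
\[
\int da\,e^{-K(a)-\tr(a\Omega a^\dagger)}=\pi^{Nn}\prod_{j=1}^N\det(x_jI+\Omega)^{-1}.
\]
Write $n=2r+\sigma$ with $\sigma\in\{0,1\}$, and let $u_j=x_j^2$. The eigenvalues of $\Omega$ are $\pm iy_1,\dots,\pm iy_r$, together with zero if $\sigma=1$. Their Jacobian is $\Delta(y^2)^2\prod_iy_i^{2\sigma}$, where $\Delta$ is the Vandermonde determinant. Fourier inversion and Andr\'eief's identity give
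\[
Z_n\propto\prod_jx_j^{-\sigma}\int_{\RR^r}dy\,\frac{\Delta(y^2)^2\prod_iy_i^{2\sigma}}{\prod_{i,j}(u_j+y_i^2)}
\propto\prod_jx_j^{-\sigma}\,\det\left(\int_\RR\frac{dy\;y^{2(i+i'+\sigma)}}{\prod_j(u_j+y^2)}\right)_{i,i'=0}^{r-1}.
\]
The integrals converge absolutely, since $i+i'+\sigma\le n-2$. Denote divided differences by
\[
[\varphi]=\sum_j\frac{\varphi(u_j)}{\prod_{l\ne j}(u_j-u_l)} .
\]
By partial fractions, the entries of the last determinant are $\pi(-1)^{N-1+i+i'+\sigma}\,[u^{i+i'+\sigma-1/2}]$.

Let ${\mathcal M}$ be the $N\times N$ matrix whose $j$-th row is
\[
\big(1,\,u_j,\,\dots,\,u_j^{N-r-1},\ \ u_j^{\sigma-1/2},\,u_j^{\sigma+1/2},\,\dots,\,u_j^{\sigma+r-3/2}\big).
\]
Multiply it on the left by the matrix with entries $u_j^i/\prod_{l\ne j}(u_j-u_l)$, for $0\le i<N$, whose determinant is $\pm1/\Delta(u)$. Since $[u^i]=0$ for $0\le i\le N-2$ and $[u^{N-1}]=1$, the product is block triangular, and
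\[
\det\big([u^{i+i'+\sigma-1/2}]\big)_{i,i'=0}^{r-1}=\pm\det{\mathcal M}/\Delta(u).
\]
Now multiply the $j$-th row of ${\mathcal M}$ by $x_j^{1-\sigma}$. For either value of $\sigma$, the exponents of $x_j$ that result form the set
\[
{\mathcal E}_n=\{0,1,\dots,n-1\}\cup\{n+1,n+3,\dots,2N-n-1\}.
\]
With ${\mathcal E}_0=\{1,3,\dots,2N-1\}$ we conclude that
\[
Z_n\propto\frac{\det(x_j^e)_{e\in{\mathcal E}_n}}{\Delta(u)\prod_jx_j}\propto\frac{\det(x_j^e)_{e\in{\mathcal E}_n}}{\det(x_j^e)_{e\in{\mathcal E}_0}} .
\]
Subtracting $0,1,\dots,N-1$ from the ordered elements of ${\mathcal E}_n$ leaves $0,\dots,0,1,2,\dots,N-n$. By the definition of Schur functions as ratios of alternants, $\det(x_j^e)_{e\in{\mathcal E}_n}=\pm\Delta(x)\,s_{N-n}(x)$ for $0\le n\le N$. This proves \eqref{eq:Z}. \qquad\endproof

\end{document}
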